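# Trapping Noise in Space-Charge-Limited Films: A Capacitance Bound and a Test for Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The peak of the relative current noise at the trap-filling transition of organic films has been taken as evidence for percolation, and later fitted by trapping models of adjustable amplitude. Here it is shown, within the drift theory of space-charge-limited current, that a homogeneous film can already produce a $1/f$ peak of any height. A valid criterion is then derived. In a laterally uniform insulator the trapping noise obeys $S_I/2eI\le 4C_p/C-2$, where $C_p$ is the measured capacitance and $C$ the geometric one. The inequality holds at every frequency and for any distribution of traps in energy, capture rate and depth, and its constants are optimal. For parallel conduction channels, the factor by which it is exceeded is a lower bound on the concentration of the current. According to published fits, the tetracene peak lies well below this ceiling. A pentacene peak is about twenty times larger than a uniform film with the fitted mobility allows.

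---

Noise with an $f^{-\gamma}$ spectrum is widely used to probe how current is distributed in a solid [1]. For a homogeneous ohmic sample of area $A$, thickness $L$ and carrier density $p_0$, the relative spectral density is usually written in Hooge's form [2],

$$
\mathcal S(f)=\frac{S_I(f)}{I^2}=\frac{\alpha}{f\,p_0AL}. \tag{1}
$$

It falls as carriers are added. In a percolating medium it is governed by the fourth moment of the local currents, and it grows as the conducting paths become sparse [3]. A relative noise that rises with the carrier density is therefore often read as a sign of inhomogeneous conduction.

Carbone, Kotowska and Kotowski observed such a rise in tetracene and pentacene films [4]. The relative noise is flat in the *ohmic* regime, peaks at the *trap-filling transition* (TFT), and decays in the *space-charge-limited-current* (SCLC) regime. They argued that injection would make a homogeneous film quieter, and concluded that the peak requires percolation [5]. Carbone, Pennetta and Reggiani [6], and then Pousset *et al.* [7], fitted the peak with a trapping–detrapping term proportional to the binomial variance of the trap occupation. That description uses spatial averages and a fitted amplitude. Neither approach determines how much noise a uniform film can actually generate.

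The tools for that question are classical: the drift theory of injection [8] and the impedance-field method [9]. They have been used to calculate the noise of single-injection diodes for particular models [10–12]. The admittance is also known in particular cases. Without traps, $C_p=3C/4$ at low frequency [13], and slow traps raise $C_p$ [14]. Nonequilibrium inequalities between noise and response exist for other classes of systems [15,16]. To my knowledge, no relation between noise and admittance valid for arbitrary traps has been given for space-charge-limited conduction.

In what follows, the inference of Ref. [5] is first shown to fail, by means of a solvable homogeneous film. It is then replaced by the inequality

$$
F\equiv\frac{S_I(f)}{2eI}\ \le\ 4\,\frac{C_p(f)}{C}-2 . \tag{2}
$$

Here $S_I$ is the trapping noise at fixed voltage, $C=\epsilon A/L$, $\omega=2\pi f$, and $C_p=\mathrm{Im}\,Y/\omega$. The admittance $Y=1/Z$ is measured at the same bias as the noise. Equation (2) is the form taken when thermal carriers are negligible; the general form is Eq. (15). From it follow a ceiling that needs only dc data and a measure of current concentration. Finally, the results are compared with the polyacene data.

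Consider holes injected at $x=0$ and collected at $x=L$. The film is *laterally uniform*, meaning that its parameters may depend on $x$ in any way, but on $x$ only. It is called *homogeneous* if they are constant. With a prime for $\partial/\partial x$, the transport equations are

$$
J=e\mu pE+\epsilon\,\partial_tE,\qquad \epsilon E'=e\rho,\qquad
\partial_tn_j=c_jp\,(N_j-n_j)-c_jp_jn_j . \tag{3}
$$

The total current density $J$ is independent of $x$. The contact is ideal, $E(0)=0$, and $V=\int_0^LE\,dx$. Trap species $j$ has density $N_j$, capture coefficient $c_j$ and emission rate $c_jp_j$. Its steady occupation is $\theta_j(p)=p/(p+p_j)$. The net density is

$$
\rho=p-p_0+\sum_j\big[n_j-N_j\theta_j(p_0)\big],
$$

where $p_0\ge0$ is the free density of the neutral material. Sums over $j$ may be integrals. This is the model behind the Mott–Gurney and Mark–Helfrich laws [8].

Linearize about a steady state, with time dependence $\exp(i\omega t)$. Only the lateral average of a fluctuation couples to the terminals at this order. The trap equation gives

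$$
\delta n_j=\frac{\chi_j}{1+i\omega\tau_j}\frac{\delta p}{p}+\xi_j,\qquad
\chi_j=N_j\theta_j(1-\theta_j),\qquad \tau_j^{-1}=c_j(p+p_j). \tag{4}
$$

The $\xi_j$ are the usual independent capture–emission sources. Their one-sided spectra are $4\chi_j\tau_j\,\delta(x-y)/[A(1+\omega^2\tau_j^2)]$. Define

$$
K=K_1-iK_2=\frac e\epsilon\Big[p+\sum_j\frac{\chi_j}{1+i\omega\tau_j}\Big],\qquad
a=\frac{\omega\epsilon}{J},\qquad \Gamma=\frac1E+ia . \tag{5}
$$

Then $K_1>0$, $K_2\ge0$, and $g\equiv\mathrm{Re}(K\Gamma)=K_1/E+aK_2>0$. The current equation reads $\delta p/p=\delta J/J-\delta\mu/\mu-\Gamma\,\delta E$, where a mobility fluctuation has been included for later use. Poisson's equation becomes

$$
\delta E'+K\Gamma\,\delta E=K\Big(\frac{\delta J}{J}-\frac{\delta\mu}{\mu}\Big)+\frac e\epsilon\sum_j\xi_j,\qquad \delta E(0)=0 . \tag{6}
$$

Its propagator $H(y,x)=\exp\big(-\int_y^xK\Gamma\big)$, for $y\le x$, has modulus at most one. The response $z(x)$ of the field to $\delta J/J$ satisfies

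$$
z'=K(1-\Gamma z),\qquad z(0)=0,\qquad IZ=\int_0^Lz\,dx . \tag{7}
$$

At fixed current, the traps produce a field noise

$$
S_E(x)=\frac{4e}{\omega\epsilon A}W(x),\qquad W'+2gW=K_2,\qquad W(0)=0 . \tag{8}
$$

In terms of $G(x)=\int_x^LH(x,y)\,dy$, the terminal quantities are

$$
S_V=\frac{4e}{\omega\epsilon A}\int_0^LK_2|G|^2dx,\qquad IZ=\int_0^LKG\,dx,\qquad S_I=\frac{S_V}{|Z|^2}. \tag{9}
$$

These equations already show that a peak does not require inhomogeneity. Take a homogeneous film with one deep level that is nearly full at equilibrium. The density of empty traps is then $Mp_0^2/p$, with $M$ constant. In the variable $u=p_0/p$, which is proportional to $E$,

$$
\rho=p_0\frac{(1-u)(1+Mu)}{u},\qquad \chi\equiv\sum_j\chi_j=Mp_0u .
$$

Following McWhorter [17], let $\ln c$ be uniformly distributed over an interval $(\ln c_1,\ln c_2)$ of length $\ell$. Then

$$
K_2=\frac{e\chi}{\epsilon\ell}\Big[\arctan\frac{\omega}{c_1p}-\arctan\frac{\omega}{c_2p}\Big].
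$$

We evaluate $\ell\mathcal S$ for negligible displacement current ($a\to0$), letting $c_2\to\infty$ and then $c_1\to0$. In this limit $K\to(e/\epsilon)(p+\chi)$ and $\ell K_2\to\pi e\chi/2\epsilon$. The bounds $|G|\le L$ and $\ell K_2\le\pi e\chi/2\epsilon$ justify taking the limit under the integrals.

Differentiating the steady Poisson equation gives $E''=-KE'/E$. Hence $H(x,y)=E'(y)/E'(x)$ and $G=[E(L)-E]/E'$. Set

$$
q=\frac{u}{(1-u)(1+Mu)},\qquad u_L=u(L),\qquad \Delta=u_L-u .
$$

Then $dx=\lambda q\,du$ and $G=\lambda q\Delta$, with $\lambda=L/\int q$. Here and in the next two equations, integrals run over $0<u<u_L$. Equation (9) gives a $1/f$ spectrum,

$$
\mathcal S=\frac{M}{\ell f\,p_0AL}\;
\frac{\int q\ \int uq^3\Delta^2}{\big[\int(u^{-1}+Mu)\,q^2\Delta\big]^2}. \tag{10}
$$

The corresponding characteristic is

$$
V=\frac{ep_0L^2}{\epsilon}\frac{\int uq}{(\int q)^2},\qquad \frac{I}{I_\Omega}=\frac{\int q}{\int uq},
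$$

where $I_\Omega=e\mu p_0AV/L$ is the extrapolated ohmic current.

Three limits describe the curve. For $u_L\to1$ the voltage vanishes and all the integrals diverge as $-\ln(1-u_L)$. This leaves the ohmic plateau $\mathcal S_\Omega=M/[(1+M)^2\ell fp_0AL]$. For $u_L\to0$ at fixed $M$ one has $q\simeq u$, so that $\mathcal S\propto u_L^3\propto V^{-3}$. Finally, for $M\to\infty$ at fixed $u_L$ one has $Mq\to(1-u)^{-1}$, and

$$
\frac{\mathcal S}{\mathcal S_\Omega}\to
\frac{\int(1-u)^{-1}\int u\Delta^2(1-u)^{-3}}{\big[\int u\Delta(1-u)^{-2}\big]^2}
\ \simeq\ \frac3{u_L}\ \simeq\ \frac32\,\frac{I}{I_\Omega}\qquad(u_L\ll1). \tag{11}
$$

This last regime occurs at the trap-filling voltage $V\simeq eMp_0L^2/2\epsilon$. There the relative noise *increases* in proportion to the current, and for large $M$ its maximum is arbitrarily far above the plateau. The reason is that the traps which respond to the field also screen charge fluctuations, and this screening is lost as they fill. Equation (1) does not account for it.

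We now turn to what no laterally uniform film can do. Assume $p>p_0$ throughout, and define

$$
\Lambda=\sup_x\,(1-p_0/p)^{-1},\qquad \sigma=1-\tfrac12\sqrt\Lambda . \tag{12}
$$

An insulator without thermal carriers has $\Lambda=1$ and $\sigma=1/2$. In a homogeneous film $\Lambda$ is bounded by the dc characteristic. Indeed $p$ decreases with $x$, so $\rho$ decreases and $E$ is concave. Therefore

$$
E(L)\le\frac{2V}{L},\qquad \frac{p_0}{p(L)}\le\frac{2I_\Omega}{I}. \tag{13}
$$

In particular $\Lambda<4$ as soon as $I>8I_\Omega/3$, and $\Lambda$ tends to one higher on the transition.

The trap statistics enter through one estimate. For $p\ge p_0$,

$$
\theta_j(p)-\theta_j(p_0)=\frac{p_j(p-p_0)}{(p+p_j)(p_0+p_j)}\ \ge\ \Big(1-\frac{p_0}{p}\Big)\theta_j(1-\theta_j).
$$

Summing over $j$ gives $p+\sum_j\chi_j\le\Lambda\rho$. The Schwarz inequality applied to Eq. (5) gives $|K|^2\le(e/\epsilon)(p+\sum_j\chi_j)K_1$. Together with $\omega\tau/(1+\omega^2\tau^2)\le1/2$, this yields

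$$
|K|^2\le\Lambda E'K_1,\qquad K_2\le\tfrac12\Lambda E'. \tag{14}
$$

The main result is the following. *Every laterally uniform film obeying Eq. (3) with $\Lambda<4$ satisfies, at every frequency $f>0$,*

$$
C_p\ge\frac C2,\qquad F\le\frac1\sigma\Big(\frac{2C_p}{C}-1\Big). \tag{15}
$$

For $\Lambda=1$ this is Eq. (2).

The proof uses a comparison rule. If $\phi(0)\ge0$ and $\phi'+h\phi\ge0$ with $h\ge0$, then $\phi\ge0$, because $\phi$ cannot decrease wherever it is negative. Write $z=r-is$. Equation (7) gives

$$
\begin{aligned}
r'&=K_1(1-r/E-as)+K_2(s/E-ar),\\
s'&=K_2(1-r/E)+aK_1r-gs,\\
(|z|^2)'&=2(K_1r+K_2s)-2g|z|^2 .
\end{aligned} \tag{16}
$$

The first step is to bound the response. From Eq. (14) and $g\ge K_1/E$,

$$
(|z|^2)'\le2|z|\sqrt{\Lambda E'K_1}-\frac{2K_1|z|^2}{E}\le\tfrac12\Lambda EE' ,
$$

where the last expression is the maximum over $|z|\sqrt{K_1}$. Integration gives

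$$
|z|\le\tfrac12\sqrt\Lambda\,E,\qquad\text{so that}\qquad 1-r/E\ge\sigma>0 . \tag{17}
$$

The second step is to find a part of the response that dominates the noise. Put $Q=s-\tfrac12a|z|^2$. Combining the last two lines of Eq. (16), the terms $aK_1r$ and $ag|z|^2$ cancel, leaving

$$
Q'+2gQ=K_2\Big(1-\frac rE\Big)+\frac{K_1s}{E}. \tag{18}
$$

Since $s\ge Q$, it follows that $Q'+(2g-K_1/E)Q\ge0$. The comparison rule gives $Q\ge0$, and hence $s\ge0$. The right side of Eq. (18) is then at least $\sigma K_2$. Subtracting $\sigma$ times the equation for $W$ and using the rule again,

$$
\sigma W(x)\le Q(x)\qquad\text{for all }x. \tag{19}
$$

The third step is to pass to the terminals. Since $\delta V=\int\delta E\,dx$, the Schwarz inequality gives

$$
S_V\le L\int_0^LS_E\,dx\le\frac{4e}{\sigma\omega C}\int_0^LQ\,dx .
$$

By Eq. (7), $\int s\,dx=-I\,\mathrm{Im}Z=I|Z|^2\omega C_p$. This is positive, since $s\ge a|z|^2/2$ and $z\not\equiv0$, so $Z\neq0$. Also $\int|z|^2dx\ge I^2|Z|^2/L$, and $aI/L=\omega C$. Therefore

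$$
0\le\int_0^LQ\,dx\le I|Z|^2\omega\Big(C_p-\frac C2\Big). \tag{20}
$$

With $S_I=S_V/|Z|^2$, both parts of Eq. (15) follow.

The constants in Eq. (2) are optimal. Take $p_0=0$ and confine the charge to a thin region at the injecting contact. Let the rest of the film be trap free, with a mobility so high that its charge is negligible. Then $z$ and $\delta E$ are constant over almost the whole thickness, and

$$
F=\frac{2W}{a|z|^2},\qquad \frac{C_p}{C}=\frac{s}{a|z|^2}.
$$

For the slope, let the thin region begin with a trap-free layer of low mobility. There $K=E'$, so $z=E/2$ as $a\to0$. Follow it with a sheet of nearly empty traps with $\omega\tau=1$, for which $K=(1-i)E'/2$, and let this sheet raise the field by $\eta E$. For $aE\ll\eta\ll1$, Eqs. (8) and (16) give $W\simeq\eta E/2$ and $s\simeq\eta E/4$. Thus $F/(C_p/C)\to4$, with $C_p/C\to\infty$.

For the intercept, let almost all the charge of the thin region sit in full traps. Then $K$ is real and $K\ll E'$. Equation (16) gives $r\simeq\int K$ and $s\simeq ar^2/2$ for small $a$. Thus $F\to0$ and $C_p\to C/2$, and the constant 2 cannot be increased.

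The ceiling has the right order for homogeneous films too. In the regime of Eq. (11), $G\simeq L-x$ and $K_2\propto x$. When the trap capacitance dominates, Eq. (9) gives

$$
\frac{F}{C_p/C}\simeq\frac{2\int x(L-x)^2dx}{L\int x(L-x)\,dx}=1 .
$$

When $C_p$ has not been measured, it can be bounded through the mobility. Define

$$
t_0=\frac{L^2}{\mu V},\qquad \beta=aE(L),\qquad \sigma_\beta=1-\tfrac12\sqrt{\Lambda(1+\beta^2)},
$$

where $\mu$ is the largest mobility in the film, and assume $\sigma_\beta>0$. For a homogeneous film, Eq. (13) gives $\beta\le2\omega CV/I$.

By Eq. (17), $r/E+as\le|\Gamma||z|\le1-\sigma_\beta$. Since $s\ge0$, the first line of Eq. (16) implies $r'+aK_2r\ge\sigma_\beta K_1$. Moreover $\int aK_2\,dx\le\Lambda\beta/2$ by Eq. (14), and $K_1\ge J/\epsilon\mu E$. Integrating twice,

$$
I\,\mathrm{Re}Z\ge\sigma_\beta\exp(-\Lambda\beta/2)\,\frac{J}{\epsilon\mu}\int_0^L\frac{L-x}{E}\,dx .
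$$

Both $L-x$ and $1/E$ decrease with $x$. By the Chebyshev and Schwarz inequalities, the integral is at least $(L/2)\int dx/E\ge L^3/2V$. Using $\mathrm{Im}\,Y\le1/(2\,\mathrm{Re}Z)$, we obtain

$$
\mathrm{Re}Z\ge\frac{\sigma_\beta t_0}{2C}\exp(-\Lambda\beta/2),\qquad
\frac{C_p}{C}\le\frac{\exp(\Lambda\beta/2)}{\sigma_\beta\,\omega t_0}. \tag{21}
$$

Let $N=It_0/e$, which in the ohmic regime is the number of free carriers. Equations (15) and (21) then bound the apparent Hooge parameter of the trapping noise:

$$
fN\mathcal S\le\frac{2\exp(\Lambda\beta/2)}{\pi\sigma\sigma_\beta}\ \longrightarrow\ \frac8\pi\qquad(\Lambda\to1,\ \beta\to0). \tag{22}
$$

This constant is not claimed to be optimal. Nearly empty traps that are fast on the scale $1/\omega$ add to $K_1$ just as free carriers do. If they reduce the SCLC by a factor $\Theta$, one may use $\Theta\mu$ in place of $\mu$.

Mobility noise, the other bulk mechanism considered in Refs. [6,7], can be bounded in a homogeneous film as well. Give $\delta\mu/\mu$ the local Hooge spectrum $\alpha\,\delta(x-y)/(fpA)$. Equation (6) then adds a field noise $(\alpha/fA)\int_0^x|K|^2|H|^2dy/p$.

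The ratio $\rho/(p-p_0)$ decreases with $p$, and concavity gives $E'(L)\le E(L)/L$. With Eq. (13),

$$
\frac{E'}{p}\le\Lambda\frac{E'(L)}{p(L)}\le\frac{4\Lambda VI_\Omega}{L^2p_0I}.
$$

Furthermore $\int_0^xK_1|H|^2dy\le E(x)\int_0^xg|H|^2dy\le E(x)/2$. Equation (14) and $S_V\le L\int S_E\,dx$ now give

$$
\mathcal S_\mu\le2\Lambda^2\,\frac{\alpha}{fp_0AL}\,\frac{I_\Omega}{I}\Big(\frac{V|Y|}{I}\Big)^2 . \tag{23}
$$

If $\alpha$ does not depend on bias, the factor $\alpha/fp_0AL$ is at most the measured ohmic plateau. The mobility contribution can thus be bounded from measured quantities and subtracted.

Equation (15) turns the evidence for percolation into a number,

$$
\mathcal R=\frac{\sigma F}{2C_p/C-1}. \tag{24}
$$

Within the model, $\mathcal R>1$ excludes every laterally uniform film. To see what $\mathcal R$ measures, let the film consist of parallel columns of thickness $L$, wide enough to be independent. Each has its own traps and mobility, and each is either insulating or obeys Eq. (15) with the same $\sigma$.

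Column $i$ has current density $J_i$ and capacitances $C_{p,i}$ and $C_i$. With $\bar J=I/A$, it contributes

$$
S_{I,i}\le\frac{2eI}{\sigma C}\,\frac{J_i}{\bar J}\,(2C_{p,i}-C_i).
$$

Each bracket is nonnegative by the first part of Eq. (15), and the brackets sum to $2C_p-C$. The columns with $J_i\le k\bar J$ therefore generate at most a fraction $k/\mathcal R$ of the noise. In particular,

$$
J_{\max}/\bar J\ \ge\ \mathcal R . \tag{25}
$$

Taking $k=\mathcal R/2$ shows that at least half of the noise comes from at most a fraction $2/\mathcal R$ of the area. Equality in Eq. (25) is approached when part of the area carries the optimal structure described above and the remainder is insulating.

No new measurements are reported here, but the bounds can be compared with published fits. For the Au/Tc/Al sample of Ref. [5], Ref. [6] gives a peak $\mathcal S=7\times10^{-11}$ s at 20 Hz. It also gives an ohmic resistance of $3\times10^{11}\,\Omega$ and an SCLC coefficient of $6\times10^{-11}$ A/V². The peak lies at $V\lesssim2$ V [4], so $I\lesssim2.5\times10^{-10}$ A and $F\lesssim0.06$.

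The ceiling for $C_p\simeq C$ is 2. A violation would require $C_p$ to lie within 3% of its absolute minimum $C/2$. The size of this peak therefore gives no indication of percolation. For this sample $\omega CV/I$ exceeds 400, so it matters that Eq. (15) is not a quasi-static result.

The pentacene film analysed in Ref. [7] behaves differently. It has $A=0.1$ cm², $L=0.85\,\mu$m and relative permittivity 4.3, so $C=0.45$ nF. The upper quadratic branch, $2.0\times10^{-7}$ A/V², is taken there to be trap free, which gives $\mu=2.9\times10^{-6}$ cm²/Vs.

The fitted filling of the second trap level reaches one half at $V\simeq3.2$ V. At that voltage $I\simeq1.1\,\mu$A, and the fitted trapping term is $f\mathcal S=1.2\times10^{-8}$. At 20 Hz this corresponds to

$$
F\simeq2\times10^3 .
$$

For a homogeneous film with these parameters, $\Lambda\simeq1$, $\omega t_0\simeq0.10$ and $\beta\le0.33$. Equations (21) and (15) then allow only

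$$
C_p/C\lesssim25,\qquad F\lesssim10^2 .
$$

The fitted trapping noise is about twenty times too large. Mobility noise with a bias-independent $\alpha$ cannot replace it. With $I_\Omega/I\simeq4\times10^{-5}$, an ohmic plateau $f\mathcal S=3\times10^{-11}$, and $|Y|\le1/\mathrm{Re}Z$, Eq. (23) limits that noise to about $10^{-14}$ s. The fitted peak is $6\times10^{-10}$ s.

Thus, if this peak is trapping noise described by Eq. (3), one of two assumptions of the fit must fail.

The first is that the film conducts homogeneously. If only a fraction $\varphi$ of the area is active, the true mobility is larger by $1/\varphi$, and Eq. (22) requires $\varphi\lesssim0.05$. A reduced area was contemplated in Ref. [7] because the mobility seemed implausibly low.

The second is that the upper branch is trap free. It could instead be controlled by traps too slow to follow 20 Hz. A uniform film would then have to show $C_p\gtrsim500\,C$, about $0.2\,\mu$F, at the peak. One capacitance measurement would test this alternative and determine $\mathcal R$.

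The range of validity of Eq. (15) is somewhat wider than stated so far. First, the ideal contact may be replaced by a barrier with $m=d\ln J/d\ln E(0)\ge2$ that emits full shot noise. The initial values become

$$
z(0)=\big[m/E(0)+ia\big]^{-1},\qquad W(0)=Q(0)=\tfrac12a|z(0)|^2 .
$$

They satisfy Eqs. (17) and (19), so the proof is unchanged. The bound then covers the *sum* of trapping noise and the injection noise suggested in Ref. [5].

Second, the mobility may increase with the field. Let $\nu=1+\partial\ln\mu/\partial\ln E$ lie between 1 and $\nu_*<2/\sqrt\Lambda$. Then $1/E$ becomes $\nu/E$ in $\Gamma$, $g$ and Eqs. (16) and (18). The bound on $|z|$ still holds, and Eq. (15) follows with $\sigma=1-\nu_*\sqrt\Lambda/2$.

There are also definite limits. Diffusion, the accompanying thermal noise, and built-in potentials are omitted, as in the Mott–Gurney law. Only one carrier species is present, and the trapping coefficients do not depend on the field. The condition $\Lambda<4$ excludes the ohmic regime. The film of Eq. (10) is a counterexample to the argument of Ref. [5], and is not a fit to its data. Finally, $\mathcal R>1$ demonstrates lateral inhomogeneity but not critical scaling, while $\mathcal R\le1$ does not prove uniformity.

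In conclusion: (i) a noise peak at the TFT, however high above the ohmic plateau, is compatible with a homogeneous film; (ii) the trapping noise of a laterally uniform film is limited by its capacitance through an optimal inequality that contains no trap parameter; (iii) an excess over this limit establishes lateral inhomogeneity and, for columnar conduction, bounds the concentration of the current from below.

Simultaneous measurements of noise and capacitance across the TFT are the natural next step. On the theoretical side, it remains to include diffusion and to extend Eq. (25) to current paths that meander on scales smaller than the film thickness.

---

[1] Sh. Kogan, *Electronic Noise and Fluctuations in Solids* (Cambridge University Press, 1996).

[2] F. N. Hooge, Phys. Lett. A **29**, 139 (1969).

[3] R. Rammal, C. Tannous, P. Breton and A.-M. S. Tremblay, Phys. Rev. Lett. **54**, 1718 (1985).

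[4] A. Carbone, B. K. Kotowska and D. Kotowski, Phys. Rev. Lett. **95**, 236601 (2005).

[5] A. Carbone, B. K. Kotowska and D. Kotowski, Eur. Phys. J. B **50**, 77 (2006); arXiv:cond-mat/0601418.

[6] A. Carbone, C. Pennetta and L. Reggiani, Appl. Phys. Lett. **95**, 233303 (2009).

[7] J. Pousset, E. Alfinito, A. Carbone, C. Pennetta and L. Reggiani, arXiv:1801.02398. The pentacene figures are evaluated from Eqs. (9), (23)–(25), (30) and (32), Table 2, and the caption of Fig. 6 of that paper.

[8] M. A. Lampert and P. Mark, *Current Injection in Solids* (Academic Press, 1970).

[9] W. Shockley, J. A. Copeland and R. P. James, in *Quantum Theory of Atoms, Molecules and the Solid State*, edited by P.-O. Löwdin (Academic Press, 1966).

[10] R. J. J. Zijlstra and F. Driedonks, Physica **50**, 331 (1970).

[11] M.-A. Nicolet, H. R. Bilger and R. J. J. Zijlstra, Phys. Status Solidi B **70**, 9 (1975).

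[12] T. G. M. Kleinpenning, Physica B+C **94**, 141 (1978).

[13] J. Shao and G. T. Wright, Solid-State Electron. **3**, 291 (1961).

[14] D. Dascalu, Solid-State Electron. **11**, 491 (1968).

[15] L. Tesser and J. Splettstoesser, arXiv:2309.17422.

[16] J. Gu, arXiv:2604.20362.

[17] A. L. McWhorter, in *Semiconductor Surface Physics*, edited by R. H. Kingston (University of Pennsylvania Press, 1957).
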